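\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\C}{\textup{cost}}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of Dimensionality Reduction for Wasserstein Barycenter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Wasserstein barycenter summarizes $k$ probability distributions on $\R^d$ by a single one. Izzo, Silwal and Zhou showed that if the barycenter has at most $n$ atoms, then a random projection to $O(\log n)$ dimensions preserves the cost of all solutions at once, whatever the values of $k$ and $d$. Their two proofs adapt or invoke an analysis of Euclidean clustering by Makarychev, Makarychev and Razenshteyn, which rests on a theorem about everywhere-sparse subgraphs and on a robust Kirszbraun theorem. We give a proof of about two pages that needs neither. It uses only the pairwise formula for the variance and the inequalities of H\"older, Minkowski and Markov. One argument covers every exponent $p\ge1$, and the dependence of the dimension on $p$ improves from $p^4$ to $p^3\log p$.
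\end{abstract}

\section{Introduction}\label{sec:intro}

The Wasserstein barycenter \cite{AC11} is a way of averaging probability distributions that respects the geometry of the space on which they live. The input consists of finitely supported distributions $\mu_1,\ldots,\mu_k$ on $\R^d$, non-negative weights $\lambda_1,\ldots,\lambda_k$ of total $1$, and an exponent $p\ge1$. The task is to find a distribution $\nu$ with at most $n$ atoms that minimizes
\begin{equation}\label{eq:obj}
\sum_{i=1}^k\lambda_i\,W_p(\mu_i,\nu)^p,
\end{equation}
where $W_p^p$ is the optimal transport cost when moving a unit of mass from $x$ to $y$ costs $\|x-y\|^p$.

Algorithms for this problem can take time exponential in $d$ \cite{AB21}, so it is natural to project the input first. The Johnson--Lindenstrauss (JL) lemma \cite{JL84} preserves all distances between input points, but in a dimension that grows with $k$. The main theorem of Izzo, Silwal and Zhou \cite[Theorem 4.1]{ISZ21} says that dimension $O\big(\frac{p^4}{\eps^2}\log\frac{n}{\eps\delta}\big)$ is enough to preserve the cost of every solution up to a factor $1\pm\eps$, with probability $1-\delta$. In this dimension many distances are distorted, and a solution chosen after the projection may group together exactly the distorted points. Ruling out any gain from this is the difficulty of the theorem.

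\subsection{Our Results}

We give an elementary and self-contained proof of that theorem, for the same class of random maps and with a slightly smaller dimension.

\begin{theorem}[Theorem \ref{thm:main} Simplified]
A random JL map to dimension $O\big(\frac{p^2}{\eps^2}\big(\log\frac n\delta+p\log\frac{2p}{\eps}\big)\big)$ preserves, with probability at least $1-\delta$, the cost of every solution to \eqref{eq:obj} up to a factor $1\pm\eps$.
\end{theorem}

The proof allows arbitrary supports and arbitrary ways of splitting the mass into $n$ clusters. It therefore also proves the clustering theorem of \cite[Theorem 1.3]{MMR19}. It has two parts.

\textbf{One error term for all solutions.}
Lemma \ref{lem:compare} is a deterministic inequality between the costs of two point configurations whose distances are comparable outside a set of exceptional pairs. The exceptional pairs enter only through one weighted sum, which does not depend on the solution. They need not be sparse inside any cluster.

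\textbf{First moments suffice.}
For a random projection, this sum has small expectation. Apart from a union bound over pairs of $n$ fixed points, the probabilistic part of the proof is two applications of Markov's inequality.

\subsection{Related Work}

\textbf{Earlier proofs.}
The closest work is that of Makarychev, Makarychev and Razenshteyn \cite{MMR19}. It followed results for $p=2$ in \cite{BZD10,CEM15} and was independent of \cite{BBC19}. Their proof selects a worst cluster for each projection. It builds an auxiliary measure by induction and uses it to prune that cluster until the graph of distorted pairs is everywhere sparse. It then proves a robust one-point version of the Kirszbraun theorem \cite{Kir34} by a minimax argument, and finally pays separately for the points that this extension misses. The first proof in \cite{ISZ21} redoes these steps with weights. The second, due to an anonymous reviewer, observes that a solution is a constrained clustering of a multiset and then quotes \cite{MMR19}, so it depends on the same steps. Our proof replaces all of these steps by Lemma \ref{lem:compare}.

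Charikar and Waingarten \cite{CW22} take a different route, through coresets. For clustering they reach the same dependence on $p$ and $\eps$ as we do, but only for the optimal value and not for all solutions. The recent for-all result of Dallal and Krauthgamer \cite{DK26} on min-sum clustering still uses the sparse-subgraph theorem. We know of no earlier proof of the theorem for all $p$ that avoids the machinery of \cite{MMR19}.

\textbf{Borrowed ideas.}
From \cite{MMR19} we keep the assumptions on the random map, the use of fixed optimal centers as a reference, and the device of moving a few bad points to those centers. From \cite{ISZ21} we take the view of solutions as weighted clusterings. The choice of a center in Lemma \ref{lem:compare} is a finite-exponent version of the classical proof of Kirszbraun's theorem, which minimizes the largest ratio of distances and then applies the variance formula. Reading a first-order condition as a weighted mean goes back to Weiszfeld \cite{Wei37}. Our Cauchy--Schwarz step is modeled on the Frobenius-norm estimates used for $k$-means in \cite{BZD10,CEM15}. Orienting a distorted pair according to a reference clustering also appears, with a different rule, in \cite{DK26}.

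\section{Preliminaries}\label{sec:prelims}

\textbf{Notation.}
Let $X$ be the disjoint union of the supports of $\mu_1,\ldots,\mu_k$, so that a location shared by several distributions appears several times. An atom $x$ of $\mu_i$ has mass $a(x)=\lambda_i\mu_i(\{x\})$. We write $\id:X\to\R^d$ for the map sending an atom to its location, and $\|\cdot\|$ for the Euclidean norm. For weights $w:X\to\R_{\ge0}$ and a map $f$ from $X$ to a Euclidean space, let
\[
\|f\|_w=\Big(\sum_{x\in X}w(x)\|f(x)\|^p\Big)^{1/p},
\qquad
R_w(f)=\min_u\|f-u\|_w ,
\]
where $u$ ranges over the points of that space.

\begin{definition}\label{def:solution}
A \emph{solution} is a tuple $S=(w_1,\ldots,w_n)$ of non-negative functions on $X$ with $\sum_jw_j=a$. We put $R_S(f)=\big(\sum_jR_{w_j}(f)^p\big)^{1/p}$. The costs of $S$ before and after applying $\pi:\R^d\to\R^m$ are
\[
\C_p(S)=R_S(\id)^p,\qquad \C_p(\pi S)=R_S(\pi)^p .
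\]
\end{definition}

The solutions of \cite[Definitions 2.1 and 2.2]{ISZ21} are a special case, with the same costs. There, each $\mu_i$ is optimally coupled to a common $\nu$, and $w_j(x)$ is $\lambda_i$ times the mass that the atom $x$ of $\mu_i$ sends to the $j$-th atom of $\nu$.

\textbf{Two standard facts.}
If $f$ and $f'$ map to the same space, then using the optimal centers of one for the other and applying Minkowski's inequality gives
\begin{equation}\label{eq:move}
|R_S(f)-R_S(f')|\le\|f-f'\|_a .
\end{equation}
Next, let $q:X\to\R_{\ge0}$ have total $Q>0$. Expanding squares gives the variance formula
\begin{equation}\label{eq:var}
V_q(f):=\min_u\sum_{x}q(x)\|f(x)-u\|^2=\frac1{2Q}\sum_{x,y}q(x)q(y)\|f(x)-f(y)\|^2 ,
\end{equation}
and the minimum is attained at the point $u$ with $\sum_xq(x)(f(x)-u)=0$.

\textbf{Dimension reduction.}
By a random JL map we mean a standard dimension reduction. This is the class for which the theorem is proved in \cite[Appendix B]{ISZ21}, following \cite[Definition 2.1]{MMR19}.

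\begin{definition}\label{def:jl}
A family of random maps $\pi:\R^d\to\R^m$ is \emph{standard} if there are constants $\kappa,K_0>0$ with the following property. For all $\eta\in(0,1/4)$, $m\ge K_0p/\eta^2$ and distinct $x,y\in\R^d$, the ratio $Z=\|\pi(x)-\pi(y)\|/\|x-y\|$ satisfies
\[
\Prob\big(Z\notin[(1+\eta)^{-1},1+\eta]\big)\le\theta,
\qquad
\E\max\{Z^p-(1+\eta)^p,0\}\le\theta,
\qquad\text{where }\theta=e^{-\kappa\eta^2m}.
\]
\end{definition}

Appendix \ref{sec:maps}, which is not needed for the proof, checks that Gaussian and sub-Gaussian matrices are standard and that the second condition cannot be dropped.

\section{Comparing Costs under Distortion}\label{sec:compare}

We first bound the effect that a set $B$ of exceptional pairs can have on the cost of any solution.

\begin{lemma}\label{lem:compare}
Let $f$ and $g$ be maps from $X$ to Euclidean spaces, let $r:X\to\R_{\ge0}$, and let $B\subseteq X\times X$. Suppose that
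\begin{equation}\label{eq:hyp}
\|g(x)-g(y)\|\le\|f(x)-f(y)\|+\I_B(x,y)\sqrt{r(x)r(y)}\qquad\text{for all }x,y\in X,
\end{equation}
and define
\begin{equation}\label{eq:delta}
\Delta=\Big(\sum_{(x,y)\in B}a(x)a(y)\,r(x)^pr(y)^p\Big)^{1/(2p)} .
\end{equation}
Then for every $\eta>0$ and every solution $S$,
\[
R_S(g)\le(1+\eta)\big(R_S(f)+\eta\|r\|_a\big)+n^{1/p}\Delta/\eta^2 .
\]
\end{lemma}

The idea is easiest to see for $p=2$. By \eqref{eq:var}, the error that $B$ causes in a cluster $w\le a$ of total mass $W$ is governed by $\frac1W\sum_Bw(x)w(y)r(x)r(y)$. The obstacle is that $W$ may be tiny. But the Cauchy--Schwarz inequality cancels it:
\[
\frac1W\sum_{(x,y)\in B}w(x)w(y)\,r(x)r(y)\le\Big(\sum_{(x,y)\in B}w(x)w(y)\,r(x)^2r(y)^2\Big)^{1/2}\le\Delta^2 .
\]
The middle expression is increasing in $w$, which is why one quantity controls all clusters. For general $p$ we reweight the cluster so that a suitable center becomes a weighted mean, argue in the same way, and return to the original weights by H\"older's inequality. The full proof is in Appendix \ref{sec:compare_proof}.

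\section{Reduction to $O(\log n)$ Dimensions}\label{sec:main}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\mu_1,\ldots,\mu_k$ be finitely supported distributions on $\R^d$, let $p\ge1$, and let $\eps,\delta\in(0,1)$. Let $\pi:\R^d\to\R^m$ be drawn from a standard family, with
\begin{equation}\label{eq:m}
m\ge K\,\frac{p^2}{\eps^2}\Big(\log\frac n\delta+p\log\frac{2p}{\eps}\Big),
\end{equation}
where $K$ depends only on $\kappa$ and $K_0$. Then with probability at least $1-\delta$, every solution $S$ satisfies
\[
(1-\eps)\,\C_p(S)\le\C_p(\pi S)\le(1+\eps)\,\C_p(S).
\]
\end{theorem}

With the usual convention that logarithmic factors are at least $1$, the right side of \eqref{eq:m} is $O\big(\frac{p^4}{\eps^2}\log\frac n{\eps\delta}\big)$. Theorem \ref{thm:main} thus contains \cite[Theorem 4.1]{ISZ21}.

The proof fixes $n$ optimal cluster centers for $X$ and lets $r(x)$ be the distance from $x$ to the nearest one. A point whose distance to some center is distorted is moved to its nearest center. This is rare, so by \eqref{eq:move} it has little effect on any solution. If a pair $x,y$ is still distorted, a detour through the center nearest to $y$ shows that the additive error is $O(r(y))$. By symmetry the error is $O(\min\{r(x),r(y)\})$, which gives \eqref{eq:hyp} up to scaling. Finally, $\E\Delta^{2p}\le\theta\|r\|_a^{2p}$, and $\|r\|_a^p$ is a lower bound on the cost of every solution. The full proof is in Appendix \ref{sec:main_proof}.

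\begin{thebibliography}{MMR19}

\bibitem[AB21]{AB21}
Jason M. Altschuler and Enric Boix-Adser\`a.
\newblock Wasserstein barycenters can be computed in polynomial time in fixed dimension.
\newblock {\em Journal of Machine Learning Research}, 22(44):1--19, 2021.

\bibitem[AC11]{AC11}
Martial Agueh and Guillaume Carlier.
\newblock Barycenters in the Wasserstein space.
\newblock {\em SIAM Journal on Mathematical Analysis}, 43(2):904--924, 2011.

\bibitem[BBC$^+$19]{BBC19}
Luca Becchetti, Marc Bury, Vincent Cohen-Addad, Fabrizio Grandoni, and Chris Schwiegelshohn.
\newblock Oblivious dimension reduction for $k$-means: beyond subspaces and the Johnson--Lindenstrauss lemma.
\newblock In {\em STOC}, pages 1039--1050, 2019.

\bibitem[BZD10]{BZD10}
Christos Boutsidis, Anastasios Zouzias, and Petros Drineas.
\newblock Random projections for $k$-means clustering.
\newblock In {\em NIPS}, 2010.

\bibitem[CEM$^+$15]{CEM15}
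Michael B. Cohen, Sam Elder, Cameron Musco, Christopher Musco, and Madalina Persu.
\newblock Dimensionality reduction for $k$-means clustering and low rank approximation.
\newblock In {\em STOC}, pages 163--172, 2015.

\bibitem[CW22]{CW22}
Moses Charikar and Erik Waingarten.
\newblock The Johnson--Lindenstrauss lemma for clustering and subspace approximation: from coresets to dimension reduction.
\newblock arXiv:2205.00371, 2022.

\bibitem[DK26]{DK26}
Asaf Dallal and Robert Krauthgamer.
\newblock Dimension reduction and coresets for min-sum $k$-clustering.
\newblock arXiv:2610.38920, 2026.

\bibitem[ISZ21]{ISZ21}
Zachary Izzo, Sandeep Silwal, and Samson Zhou.
\newblock Dimensionality reduction for Wasserstein barycenter.
\newblock In {\em NeurIPS}, 2021. arXiv:2110.08991.

\bibitem[JL84]{JL84}
William B. Johnson and Joram Lindenstrauss.
\newblock Extensions of Lipschitz mappings into a Hilbert space.
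\newblock {\em Contemporary Mathematics}, 26:189--206, 1984.

\bibitem[Kir34]{Kir34}
M. Kirszbraun.
\newblock \"Uber die zusammenziehende und Lipschitzsche Transformationen.
\newblock {\em Fundamenta Mathematicae}, 22:77--108, 1934.

\bibitem[MMR19]{MMR19}
Konstantin Makarychev, Yury Makarychev, and Ilya Razenshteyn.
\newblock Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering.
\newblock In {\em STOC}, pages 1027--1038, 2019. arXiv:1811.03195.

\bibitem[Ver18]{Ver18}
Roman Vershynin.
\newblock {\em High-Dimensional Probability}.
\newblock Cambridge University Press, 2018.

\bibitem[Wei37]{Wei37}
E. Weiszfeld.
\newblock Sur le point pour lequel la somme des distances de $n$ points donn\'es est minimum.
\newblock {\em T\^ohoku Mathematical Journal}, 43:355--386, 1937.

\end{thebibliography}

\appendix

\section{Proofs for Section \ref{sec:compare}}\label{sec:compare_proof}

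\begin{proof}[Proof of Lemma \ref{lem:compare}]
Increasing $r$ preserves \eqref{eq:hyp}, and the claimed bound is continuous in $r$, so we may assume that $r>0$ everywhere. It suffices to show that each cluster $w=w_j$ satisfies
\begin{equation}\label{eq:one}
R_w(g)\le(1+\eta)\big(R_w(f)+\eta\|r\|_w\big)+\Delta/\eta^2 .
\end{equation}
The lemma then follows by taking the $\ell_p$ norm over $j=1,\ldots,n$, because $\sum_j\|r\|_{w_j}^p=\|r\|_a^p$.

\medskip\noindent\textbf{Choosing a center.}
Let $u$ attain $R_w(f)$, and put
\[
\tau(x)=\|f(x)-u\|+\eta\,r(x)>0,\qquad T=\|\tau\|_w\le R_w(f)+\eta\|r\|_w .
\]
Let $v$ minimize $\sum_xw(x)\|g(x)-v\|^{p+1}/\tau(x)$, and put
\[
\beta(x)=\|g(x)-v\|,\qquad N=\|\beta\|_w\ge R_w(g),\qquad q(x)=\frac{w(x)\beta(x)^{p-1}}{\tau(x)},
\]
with $0^0=1$. We may assume $N>0$, and then $Q=\sum_xq(x)>0$. The function that $v$ minimizes is differentiable because $p+1\ge2$. Its gradient vanishes at $v$, which says that $\sum_xq(x)(g(x)-v)=0$. Hence $V_q(g)=\sum_xq(x)\beta(x)^2$.

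\medskip\noindent\textbf{Comparing variances.}
Define $A,E\ge0$ by
\[
A^2=\sum_xq(x)\tau(x)^2,\qquad E^2=\frac1{2Q}\sum_{(x,y)\in B}q(x)q(y)\,r(x)r(y).
\]
Since $\|f(x)-u\|\le\tau(x)$, we have $V_q(f)\le A^2$. Take the $\ell_2$ norm of \eqref{eq:hyp} with weights $q(x)q(y)/(2Q)$. By \eqref{eq:var}, this gives $V_q(g)^{1/2}\le V_q(f)^{1/2}+E\le A+E$. So by Cauchy--Schwarz,
\begin{equation}\label{eq:N}
N^p=\sum_xq(x)\tau(x)\beta(x)\le A\,V_q(g)^{1/2}\le A(A+E).
\end{equation}

\medskip\noindent\textbf{Returning to the weights $w$.}
H\"older's inequality gives
\[
A^2=\sum_xw(x)\beta(x)^{p-1}\tau(x)\le N^{p-1}T .
\]
For $E$ we use three estimates in turn: Cauchy--Schwarz with $\sum_Bq(x)q(y)\le Q^2$, the bound $r/\tau\le1/\eta$, and H\"older's inequality with $w\le a$. They give
\begin{align*}
E^4&\le\sum_{(x,y)\in B}q(x)q(y)\,r(x)^2r(y)^2\\
&\le\eta^{-2}\sum_{(x,y)\in B}w(x)w(y)\big(\beta(x)\beta(y)\big)^{p-1}r(x)r(y)\\
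&\le\eta^{-2}N^{2(p-1)}\Delta^2 .
\end{align*}
Substituting both bounds into \eqref{eq:N} and dividing by $N^{p-1}$, we get
\[
N\le T+\sqrt{T\Delta/\eta}\le T+\eta T+\Delta/\eta^2 ,
\]
which proves \eqref{eq:one}.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{sec:main_proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta=\eps/(30p)$ and $L=1+\eta$. For $K$ large enough, \eqref{eq:m} ensures that Definition \ref{def:jl} applies with $\theta\le\delta\eta^{6p}/(3n^2)$. Call a pair of points \emph{distorted} if $\pi$ changes their distance by a factor outside $[1/L,L]$.

Fix a set $C\subset\R^d$ of at most $n$ points that minimizes $\sum_xa(x)\,\mathrm{dist}(x,C)^p$. Let $c(x)$ be a point of $C$ nearest to $x$, and put $r(x)=\|x-c(x)\|$ and $\Phi=\|r\|_a$. None of these depends on $\pi$. Sending all the mass of each atom to the nearest center of a solution can only lower its cost, so
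\begin{equation}\label{eq:opt}
\Phi\le R_S(\id)\qquad\text{for every solution }S.
\end{equation}
Call $x\in X$ \emph{bad} if $(x,c)$ is distorted for some $c\in C$, and \emph{good} otherwise. Let $f(x)=c(x)$ for bad $x$, let $f(x)=x$ for good $x$, and let $g=\pi\circ f$. Let $B$ be the set of distorted pairs in $X\times X$, and define $\Delta$ by \eqref{eq:delta}.

\medskip\noindent\textbf{Three events.}
We claim that with probability at least $1-\delta$,
\begin{enumerate}
\item[(i)] no pair of points of $C$ is distorted;
\item[(ii)] $\|f-\id\|_a^p+\|g-\pi\|_a^p\le(\eta\Phi)^p$;
\item[(iii)] $\Delta^{2p}\le\eta^{6p}\Phi^{2p}/n^2$, that is, $n^{1/p}\Delta/\eta^2\le\eta\Phi$.
\end{enumerate}
Event (i) fails with probability at most $n^2\theta$. Each $x$ is bad with probability at most $n\theta$, so the second condition of Definition \ref{def:jl} gives
\[
\E\Big[\I\{x\text{ is bad}\}\big(r(x)^p+\|\pi(x)-\pi(c(x))\|^p\big)\Big]\le(n\theta+L^pn\theta+\theta)\,r(x)^p\le n\theta\eta^{-p}\,r(x)^p .
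\]
Thus the left side of (ii) has expectation at most $n\theta\eta^{-p}\Phi^p$. Each pair lies in $B$ with probability at most $\theta$, so $\E\Delta^{2p}\le\theta\Phi^{2p}$. By Markov's inequality, each of (ii) and (iii) fails with probability at most $n^2\theta\eta^{-6p}\le\delta/3$. (If $\Phi=0$, both hold surely.) This proves the claim. From now on we assume (i)--(iii).

\medskip\noindent\textbf{Pairs.}
We show that for all $x,y\in X$,
\begin{equation}\label{eq:pairs}
\|g(x)-g(y)\|\le L\|f(x)-f(y)\|+3\cdot\I_B(x,y)\sqrt{r(x)r(y)},
\end{equation}
and that the same holds with $f$ and $g$ exchanged. This is clear if the pair $(f(x),f(y))$ is not distorted. If it is distorted, then (i) and the definition of a good point force both $x$ and $y$ to be good, and so $(x,y)\in B$. By symmetry assume $r(y)\le r(x)$, and let $c=c(y)$. Neither $(x,c)$ nor $(y,c)$ is distorted, so
\begin{align*}
\|\pi(x)-\pi(y)\|&\le L\|x-c\|+L\,r(y)\le L\|x-y\|+2L\,r(y),\\
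\|x-y\|&\le L\|\pi(x)-\pi(c)\|+r(y)\le L\|\pi(x)-\pi(y)\|+(L^2+1)\,r(y).
\end{align*}
Both inequalities follow, since $2L\le L^2+1\le3$ and $r(y)\le\sqrt{r(x)r(y)}$.

\medskip\noindent\textbf{Solutions.}
Let $S$ be any solution. By \eqref{eq:pairs}, Lemma \ref{lem:compare} applies with $Lf$ and $3r$ in place of $f$ and $r$, which replaces $\Delta$ by $3\Delta$. Together with (iii), it gives
\[
R_S(g)\le L\big(L\,R_S(f)+3\eta\Phi\big)+3\eta\Phi\le L^2R_S(f)+7\eta\Phi ,
\]
and likewise with $f$ and $g$ exchanged. By \eqref{eq:move} and (ii), $R_S(f)$ is within $\eta\Phi$ of $R_S(\id)$, and $R_S(g)$ is within $\eta\Phi$ of $R_S(\pi)$. Therefore
\[
R_S(\pi)\le L^2R_S(\id)+10\eta\Phi,\qquad R_S(\id)\le L^2R_S(\pi)+10\eta\Phi .
\]
By \eqref{eq:opt}, these imply $(1-13\eta)R_S(\id)\le R_S(\pi)\le(1+13\eta)R_S(\id)$. Since $13\eta\le\eps/(2p)$, we have $(1-13\eta)^p\ge1-\eps$ and $(1+13\eta)^p\le e^{\eps/2}\le1+\eps$. Taking $p$-th powers completes the proof.
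\end{proof}

\section{Remarks on Standard Maps}\label{sec:maps}

\textbf{Sub-Gaussian matrices are standard.}
This is known \cite{MMR19}, and we recall the reason. Let $\sqrt m\,\pi$ have i.i.d.\ sub-Gaussian entries of mean $0$ and variance $1$. Then $\Prob(|Z-1|>t)\le2e^{-bt^2m}$ for all $t>0$, where $b>0$ depends only on the entry distribution \cite[Proposition 2.6.1 and Theorem 3.1.1]{Ver18}. Taking $t=\eta/2$ bounds the probability in Definition \ref{def:jl} by $2e^{-b\eta^2m/4}$. For $m\ge4p/(b\eta^2)$, the expectation there is
\[
\int_\eta^\infty p(1+t)^{p-1}\,\Prob(Z>1+t)\,dt\le\int_\eta^\infty2p\,e^{pt-bt^2m}\,dt\le2e^{-b\eta^2m/2}.
\]
So $\kappa=b/8$ and $K_0=8/b$ work.

\textbf{The second condition cannot be dropped.}
Let $p>2$ and $n=1$, and take $k=2d$ equally weighted point masses at $\pm e_1,\ldots,\pm e_d$. The only solution has cost $1$. Fix $\gamma\in(1/p,1/2)$ and let $\pi=GD$, where $G$ has i.i.d.\ $\mathcal N(0,1/m)$ entries and $D$ multiplies an independent uniformly random coordinate $I$ by $d^\gamma$. Every unit vector $z$ has $\|Dz\|\ge1$ and $\E\|Dz\|^2\le1+d^{2\gamma-1}$. Hence, for fixed $m$ and $d\to\infty$, the law of $\|\pi z\|$ tends to that of $\|Gz\|$ uniformly in $z$, and $\pi$ has the usual JL guarantee. By symmetry the optimal center is still the origin, so the projected cost is at least $d^{\gamma p-1}\|Ge_I\|^p$, which tends to infinity in probability.

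\end{document}
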